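# A Short Proof of the Structure Theorem for the $p$-Primary Brauer Group

Claude

*Autonomous unpublished manuscript*

## Abstract

For a smooth proper variety $X$ over an algebraically closed field $k$ of characteristic $p>0$, the group $\mathrm{Br}(X)[p^\infty]$ is built from a divisible group, a connected unipotent group and a finite group. The corank of the first, the dimension of the second and the third group itself are described by the Picard number and de Rham–Witt cohomology. We prove this theorem, with all three descriptions, without the Illusie–Raynaud coherence theorem, the structure theory of dominoes, or the representability of flat cohomology. The unipotent group appears as the cokernel of $1-V$ between two modules of finite length. Two formulas for its dimension, due to Crew and Ekedahl, follow quickly.

## Notation

- $k$ is algebraically closed of characteristic $p>0$, and $X/k$ is a smooth proper variety.
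- $W=W(k)$, with Frobenius $\sigma$. Lengths are taken over $W$.
- $H^i(X,\mathbb Z_p(1))=\varprojlim_n H^i_{\rm fppf}(X,\mu_{p^n})$.
- $H^i_{\rm cris}=H^i_{\rm cris}(X/W)$, with Frobenius $\varphi$ and rank $b_i$, the $i$-th Betti number.
- $m_\lambda(M)$ is the multiplicity of the slope $\lambda$ in the isocrystal $M[1/p]$.
- $h^{ij}=\dim_kH^j(X,\Omega^i_{X/k})$, and $\rho$ is the rank of $\mathrm{NS}(X)$.

## Introduction

Let $\mathrm{Br}(X)=H^2_{\text{ét}}(X,\mathbb G_m)$. For a prime $\ell\ne p$, Grothendieck [Gro] found that $\mathrm{Br}(X)[\ell^\infty]$ is the sum of $(\mathbb Q_\ell/\mathbb Z_\ell)^{b_2-\rho}$ and a finite group. At the prime $p$ there is also a unipotent contribution, which is measured by the de Rham–Witt complex.

To state the result, consider the $F$-stable submodules
$$F^\infty B^{ij}=\bigcup_{n\ge0}\operatorname{im}(F^nd)\ \subseteq\ V^{-\infty}Z^{ij}=\bigcap_{n\ge0}\ker(dV^n)$$
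of $H^{ij}=H^j(X,W\Omega^i)$. Illusie and Raynaud define the *heart* and the *domino number* by
$$\text{cœur}(H^{ij})=V^{-\infty}Z^{ij}/F^\infty B^{ij},\qquad T^{ij}=\dim_k H^{ij}/(V^{-\infty}Z^{ij}+VH^{ij}).$$

Our subject is the main structure theorem of Yang's thesis [Ya, Theorem 1.4.11].

**Theorem A.**

(1) *With $r=m_1(H^2_{\rm cris})$, one has a split exact sequence*
$$0\to(\mathbb Q_p/\mathbb Z_p)^{r-\rho}\to \mathrm{Br}(X)[p^\infty]\to H^3(X,\mathbb Z_p(1))[p^\infty]\to0 .$$

(2) *Let $i\geq1$. The group $J_i=\text{cœur}(H^{i-1}(X,W\Omega^1))^{F=1}[p^\infty]$ is finite, and there is a connected commutative unipotent algebraic $k$-group $U_i$ of dimension $T^{0,i-1}$ with an exact sequence*
$$0\to U_i(k)\to H^i(X,\mathbb Z_p(1))[p^\infty]\to J_i\to0 .$$

The indices in (2) are those given by [Ya, Theorem 1.4.9]. The dimension $T^{02}$ printed in [Ya, Theorem 1.4.11] is the case $i=3$.

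We also recover the two dimension formulas that accompany the theorem in [Ya]. Put $m^{0j}=\sum_{0\le\lambda<1}(1-\lambda)\,m_\lambda(H^j_{\rm cris})$.

**Theorem B.**

(1) *If $X$ is a surface, then $\dim U_3=(h^{02}-h^{01})-(m^{02}-m^{01})$.*

(2) *If $h^{02}+h^{11}+h^{20}=b_2$, then $\dim U_3=h^{02}-m^{02}$.*

Theorem A goes back to Illusie [Il, II.5.5] and Illusie–Raynaud [IR, IV.3.3]; see also Milne [Mi] and, for the Brauer group, Petrov [Pe]. Its proof in [Ya] rests on the coherence theorem of [IR]. That theorem filters each row of the slope spectral sequence by finitely generated modules and elementary dominoes, and $1-F$ is then studied on each piece. Theorem B is deduced in [Ya] from Crew's formula [Cr] and from Ekedahl's inequality [Ek], which uses the diagonal $t$-structure.

Parts of these results have newer proofs through the Nygaard filtration. Grammatica [Gra] obtains the rank of $H^i(X,\mathbb Z_p(1))$ and the boundedness of its torsion. Grammatica, Skorobogatov and Yang [GSY] describe $U_i$ for Mazur–Ogus varieties and prove Theorem B(2) for abelian varieties.

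The proof below treats every $X$ and uses no structure theory. Put $A=H^{i-1}(X,W\mathcal O)$. Because crystalline cohomology is finitely generated, the images of the maps $F^nd$ on $A$ stabilize, say at $n=N$. Their kernels $K_n$, taken modulo $V^{-\infty}Z^{0,i-1}$, have finite length. The relation $FdV=d$ and the snake lemma then give
$$U_i(k)\cong K_{N+1}/(1-V)K_N,\qquad T^{0,i-1}=\operatorname{length}(K_{N+1}/VK_N).$$
The first formula shows that $U_i$ is connected and unipotent, and the second computes its dimension.

Our contribution is this route, and several of its ingredients are old. Section 1 is the usual Kummer argument, as in [Pe, Ya]. The geometric series in Lemma 4.1 come from Illusie's treatment of flat cohomology [Il, II.5]. The use of the kernels and images of $F^nd$ and $dV^n$ goes back to Nygaard [Ny1, Ny2] and is developed in [IR, Ek]. Two consecutive kernels form what Zhang [Zh] calls a Nygaard pair. Lemma 4.2 is a finiteness property known from [IR], which we prove by the argument of Chevalley's lemma on descending chains.

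Section 1 reduces part (1) of Theorem A to a statement about flat cohomology. Sections 2 and 3 collect the foundational facts that we use. Theorem A is proved in Section 4 and Theorem B in Section 5.

## 1. Basic Calculation

Put $C=R\varprojlim_nR\Gamma_{\rm fppf}(X,\mu_{p^n})$ and $L^i=H^i(C)$. In the limit over $m$, the sequences $0\to\mu_{p^m}\to\mu_{p^{m+n}}\to\mu_{p^n}\to0$ give a distinguished triangle $C\xrightarrow{p^n}C\to R\Gamma_{\rm fppf}(X,\mu_{p^n})$. Hence there are exact sequences
$$0\to L^i/p^n\to H^i_{\rm fppf}(X,\mu_{p^n})\to L^{i+1}[p^n]\to0. \tag{1}$$

**Proposition 1.1.** *Suppose that each $L^i$ is the direct sum of some $\mathbb Z_p^{r_i}$ and a group killed by a power of $p$. Then $L^i=H^i(X,\mathbb Z_p(1))$, and there is a split exact sequence*
$$0\to(\mathbb Q_p/\mathbb Z_p)^{r_2-\rho}\to\mathrm{Br}(X)[p^\infty]\to L^3[p^\infty]\to0.$$

*Proof.* Take the inverse limit of (1). The left terms have limit $L^i$. The right terms, whose transition maps are multiplication by $p$, have limit $0$. This proves the first assertion.

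Let $G=\varinjlim_n H^2_{\rm fppf}(X,\mu_{p^n})$. The direct limit of (1) gives a subgroup $G'\cong(\mathbb Q_p/\mathbb Z_p)^{r_2}$ with $G/G'=L^3[p^\infty]$. The Kummer sequence gives a subgroup $G''=\mathrm{Pic}(X)\otimes\mathbb Q_p/\mathbb Z_p$ with $G/G''=\mathrm{Br}(X)[p^\infty]$.

Since $\mathrm{Pic}^0(X)$ is divisible and $\mathrm{NS}(X)$ is finitely generated, $G''\cong(\mathbb Q_p/\mathbb Z_p)^\rho$. This divisible group maps to zero in $G/G'$, which has finite exponent. So $G''$ is a direct summand of $G'$, and $G'/G''\cong(\mathbb Q_p/\mathbb Z_p)^{r_2-\rho}$. The required sequence is $0\to G'/G''\to G/G''\to G/G'\to0$. It splits because its first term is divisible. ∎

## 2. De Rham–Witt Complex

We use the following basic properties of $W\Omega^\bullet=\varprojlim_n W_n\Omega^\bullet_{X/k}$.

**(a)** [Il, I.1–I.2] It is a complex of sheaves of $W$-modules with $W\Omega^0=W\mathcal O$. Its terms carry a $\sigma$-linear operator $F$ and a $\sigma^{-1}$-linear operator $V$, induced by maps of pro-sheaves, with $FV=VF=p$ and $FdV=d$. In particular $dF=pFd$.

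**(b)** [Il, II.2] Each $H^j(X,W_n\Omega^i)$ has finite length, and $R\Gamma(X,W\Omega^i)=R\varprojlim_n R\Gamma(X,W_n\Omega^i)$. The Zariski and étale cohomology of $W_n\Omega^i$ agree.

**(c)** [Il, II.1.4, II.2.7] The hypercohomology $\mathbb H^m(X,W\Omega^\bullet)$ is $H^m_{\rm cris}$, which is a finitely generated $W$-module. The Frobenius $\varphi$ is induced by $p^iF$ on $W\Omega^i$.

For $a=1,2$, put $P^m_a=\mathbb H^m(X,W\Omega^{\ge a})$. Let $\varphi_a$ be the operator on it induced by $p^{i-a}F$ on $W\Omega^i$.

By (b) and the Mittag-Leffler condition, the groups $H^j(X,W\Omega^i)$ and $P^m_a$ are the inverse limits of their finite-level analogues. We give them the limit topology. They are complete and Hausdorff, and the maps between them used below are continuous. Since $p^n$ kills the $n$-th level, every series $\sum p^nx_n$ converges, and only $0$ is divisible by all powers of $p$.

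For $A=H^j(X,W\mathcal O)$, the exact sequence
$$0\to W\mathcal O\xrightarrow{V^m}W\mathcal O\to W_m\mathcal O\to0 \tag{2}$$
shows that $V^mA$ is the kernel of $A\to H^j(X,W_m\mathcal O)$. Thus the topology of $A$ is $V$-adic, $A/V^mA$ has finite length, and $1-V$ is bijective on $A$.

## 3. Interlude: Flat Cohomology and $1-F$

The fppf and étale cohomology of $\mathbb G_m$ agree [Gro, 11.7], and $X$ is reduced. So the Kummer sequence gives $R\Gamma_{\rm fppf}(X,\mu_{p^n})=R\Gamma_{\text{ét}}(X,\mathbb G_m/p^n)[-1]$. We need one local fact about the de Rham–Witt complex.

**(d)** [Il, I.3.27, I.5.7.2] The following sequence of étale pro-sheaves is exact:
$$0\to\mathbb G_m/p^\bullet\xrightarrow{d\log}W_\bullet\Omega^1\xrightarrow{1-F}W_\bullet\Omega^1\to0.$$

Applying $R\varprojlim R\Gamma$, which kills pro-zero systems, we obtain $L^0=0$ and a long exact sequence
$$\cdots\to L^{j+1}\to H^j(X,W\Omega^1)\xrightarrow{1-F}H^j(X,W\Omega^1)\to L^{j+2}\to\cdots. \tag{3}$$

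On finitely generated modules the behaviour of $1-F$ is classical; compare [Il, II.5.3].

**Lemma 3.1.** *Let $M$ be a finitely generated $W$-module, and let $F$ be a $\sigma$-linear endomorphism that is bijective on $M[1/p]$. Then $1-F$ is surjective on $M$, and $M^{F=1}$ is a finitely generated $\mathbb Z_p$-module of rank $m_0(M)$.*

*Proof.* If $pM=0$, then $1-F$ is an étale endomorphism of a vector group, so it is surjective with finite kernel. Successive approximation along the quotients $p^nM/p^{n+1}M$ gives surjectivity in general.

Surjectivity on $M[p]$ implies $(pM)^{F=1}=pM^{F=1}$. Hence $M^{F=1}/p$ embeds in the finite group $(M/p)^{F=1}$. As $M^{F=1}$ is $p$-adically separated, it is finitely generated. Its rank is $m_0(M)$ by the Dieudonné–Manin classification. ∎

## 4. The Fixed Points of $F$

Fix $j\ge0$, and put $A=H^j(X,W\mathcal O)$ and $E=H^j(X,W\Omega^1)$. For $n\in\mathbb Z$ define a $\sigma^n$-linear map $d_n:A\to E$ by
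$$d_n=F^nd\quad(n\ge0),\qquad d_n=dV^{-n}\quad(n\le0).$$
The relation $FdV=d$ gives, for all $n$,
$$Fd_n=d_{n+1},\qquad d_{n+1}V=d_n. \tag{4}$$
So the kernels and the images of the $d_n$ are $W$-submodules that increase with $n$. Put
$$A_0=\bigcap_n\ker d_n=V^{-\infty}Z^{0j},\qquad \bar A=A/A_0,\qquad D=\bigcup_nd_nA=F^\infty B^{1j}.$$
By definition, $T^{0j}=\operatorname{length}(\bar A/V\bar A)$.

**Lemma 4.1.** *There is an $F$-stable submodule $E'$, with $D\subseteq E'\subseteq E$, such that:*

(1) *$1-F$ is bijective on $E/E'$;*

(2) *$E'/dA$ is finitely generated, and for the operator $pF$ one has $m_1(E'/dA)=m_1(H^{j+1}_{\rm cris})$.*

*In particular, $D=d_NA$ for all large $N$.*

*Proof.* Truncating the de Rham–Witt complex gives exact sequences
$$H^j_{\rm cris}\to A\xrightarrow{\delta}P_1^{j+1}\to H^{j+1}_{\rm cris}\to H^{j+1}(X,W\mathcal O), \tag{5}$$
$$P_2^{j+1}\to P_1^{j+1}\xrightarrow{\pi}E\to P_2^{j+2}\to P_1^{j+2}. \tag{6}$$
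Here $\delta$ is induced by $d:W\mathcal O[-1]\to W\Omega^{\ge1}$, so $\pi\delta=d$. The operator $\varphi_1$ acts on (6), as $F$ on $E$ and as $p\varphi_2$ on the terms $P_2^m$. Let $E'=\operatorname{im}\pi$. It is $F$-stable and contains $dA$, so it contains $D$.

(1) The quotient $E/E'$ is the kernel of $P_2^{j+2}\to P_1^{j+2}$, which is closed and $\varphi_1$-stable. The series $\sum\varphi_1^n=\sum p^n\varphi_2^n$ converges on it and inverts $1-\varphi_1$.

(2) Let $H_a$ be the image of $P^{j+1}_a$ in $H=H^{j+1}_{\rm cris}$. By (5) and (6), $E'/dA\cong H_1/H_2$, with $pF$ corresponding to $\varphi$. This module is finitely generated by (c).

Slope $1$ does not occur in $H_2$, because $\varphi H_2\subseteq p^2H_2$. It does not occur in $H/H_1$ either. Indeed, this module embeds in $H^{j+1}(X,W\mathcal O)$, where $\varphi-p=F(1-V)$ is injective after inverting $p$. Thus $m_1(H_1/H_2)=m_1(H)$.

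Finally, the increasing chain $d_nA/dA$, $n\geq 0$, stabilizes in the Noetherian module $E'/dA$. ∎

The submodule $A_0$ is closed, and (4) gives $V^{-1}A_0=A_0$. Therefore $V$ is injective on $\bar A$, we have $\bar A=\varprojlim_m\bar A/V^m\bar A$, and $1-V$ is bijective on $\bar A$. Put
$$K_n=\ker(d_n:\bar A\to E).$$
These submodules are closed, their intersection is zero, and $K_n\cap V\bar A=VK_{n-1}$ by (4).

**Lemma 4.2.** *Each $K_n$ has finite length.*

*Proof.* As $n\to-\infty$, the images of $K_n$ in the finite length module $\bar A/V^m\bar A$ stabilize at a submodule $S_m$. The maps $S_{m+1}\to S_m$ are surjective. An element of $\varprojlim S_m\subseteq\bar A$ lies in the closure of every $K_n$, so it is zero. Hence $S_1=0$.

For all $n\ll0$ we therefore have $K_n\subseteq V\bar A$, that is, $K_n=VK_{n-1}$. Iterating gives $K_n\subseteq\bigcap_mV^m\bar A=0$ for such $n$. Since $K_n/VK_{n-1}$ embeds in $\bar A/V\bar A$ for every $n$, the lemma follows by ascending induction. ∎

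**Proposition 4.3.** *The modules $\bar A$ and $D$ are killed by a power of $p$, and $1-F$ is surjective on $D$. Moreover $D^{F=1}\cong U(k)$ for a connected commutative unipotent algebraic $k$-group $U$ of dimension $T^{0j}$.*

*Proof.* Choose $N$ with $d_NA=D$. We have two exact rows
$$\begin{array}{ccccccccc}
0&\to&K_N&\to&\bar A&\xrightarrow{\ d_N\ }&D&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&K_{N+1}&\to&\bar A&\xrightarrow{d_{N+1}}&D&\to&0.
\end{array}$$
By (4), the diagram commutes with the vertical maps $(V,\,V,\,1)$. It also commutes with the vertical maps $(1-V,\,1-V,\,F-1)$.

For the first choice, the snake lemma gives $K_{N+1}/VK_N\cong\bar A/V\bar A$. As $V$ is injective,
$$\operatorname{length}K_{N+1}-\operatorname{length}K_N=T^{0j}. \tag{7}$$
It also gives $\bar A=K_{N+1}+V\bar A$. If $p^e$ kills $K_{N+1}$, then $p^e\bar A=Vp^e\bar A$, so $p^e\bar A\subseteq\bigcap_mV^m\bar A=0$. Hence $p^eD=0$ as well.

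For the second choice, the middle arrow is bijective. The snake lemma shows that $F-1$ is surjective on $D$ and that
$$D^{F=1}\cong K_{N+1}/(1-V)K_N. \tag{8}$$

It remains to read (8) as a quotient of algebraic groups. Write $K_N$ and $K_{N+1}$ as sums of modules $W_s(k)$. They become the groups of $k$-points of products $\mathbf K_N$ and $\mathbf K_{N+1}$ of truncated Witt groups. These are connected, commutative and unipotent, and their dimensions are the lengths of the modules.

Both $W$-linear maps and the coordinatewise Frobenius $\sigma$ of $K_N$ are polynomial in Witt coordinates. The inclusion $\iota:K_N\to K_{N+1}$ and the map $V\sigma$ are $W$-linear. So
$$(1-V)\sigma=\iota\sigma-V\sigma:\ \mathbf K_N\to\mathbf K_{N+1}$$
is a homomorphism of algebraic groups. On $k$-points it is injective, with image $(1-V)K_N$.

Let $U$ be its cokernel. As a quotient of $\mathbf K_{N+1}$, it is connected, commutative and unipotent. It has dimension $T^{0j}$ by (7), and $U(k)\cong D^{F=1}$ by (8). ∎

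**Proof of Theorem A.** The map $1-F$ is surjective on $D$ by Proposition 4.3, surjective on $E'/D$ by Lemma 3.1, and bijective on $E/E'$ by Lemma 4.1. It is therefore surjective on $E$. This holds for every $j$, so (3) gives $L^{j+1}=E^{F=1}=(E')^{F=1}$. We obtain an exact sequence of $\mathbb Z_p$-modules
$$0\to D^{F=1}\to L^{j+1}\to(E'/D)^{F=1}\to0. \tag{9}$$

The left term is killed by a power of $p$. Since $D$ is torsion, $(E'/D)[1/p]=(E'/dA)[1/p]$. By Lemmas 3.1 and 4.1(2), the right term is thus finitely generated of rank $m_1(H^{j+1}_{\rm cris})$. So Proposition 1.1 applies with $r_i=m_1(H^i_{\rm cris})$. This proves part (1) and identifies $L^i$ with $H^i(X,\mathbb Z_p(1))$.

Next we identify the right term of (9). Let $x\in E^{F=1}$. Then $dx=dF^nx=p^nF^ndx$ for all $n$, so $dx=0$. Also $V^nx=V^nF^nx=p^nx$, so $dV^nx=0$. Thus $E^{F=1}=(V^{-\infty}Z^{1j})^{F=1}$. Since $1-F$ is surjective on $D$,
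$$\text{cœur}(E)^{F=1}=E^{F=1}/D^{F=1}=(E'/D)^{F=1}.$$

The left term of (9) is torsion, so the sequence stays exact on torsion subgroups. Taking $j=i-1$ and $U_i=U$ gives part (2). ∎

**Remark 4.4.** The finite length modules $H^j(X,W_n\Omega^1)$ make $E^{F=1}$ a pro-algebraic group in the sense of Serre [Se]. The inverse of (8) is $a\mapsto\sum_{m\ge0}d_{N-m}a$. At each finite level this is a finite sum of semilinear maps, hence a morphism of quasi-algebraic groups. So $U$ is a connected closed subgroup of $E^{F=1}$, and by (9) the quotient is profinite. Thus $U$ is the identity component, which is the canonical quasi-algebraic group considered in [IR, Ya].

## 5. The Dimension Formulas

Let $v_j$ be the length of the kernel of $V$ on $H^j(X,W\mathcal O)$. It is finite by (2).

**Proposition 5.1.** *For every $j\geq 0$ one has $h^{0j}=m^{0j}+T^{0j}+v_j+v_{j+1}$.*

*Proof.* Keep the notation of Section 4. We first check that $A_0$ lies in the image of $H^j_{\rm cris}$, which is a special case of the survival of the heart [IR, II.3.4]. Let $a\in A_0$. Then $\pi\delta V^na=0$, so $\delta V^na$ comes from $P_2^{j+1}$. The relation $FdV=d$ gives $\delta a=\varphi_1^n\delta V^na$, which is therefore divisible by $p^n$. This holds for all $n$, so $\delta a=0$, and (5) applies. In particular, $A_0$ is finitely generated.

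Since $\bar A$ is torsion, $A_0[1/p]=A[1/p]$ is the quotient of $H^j_{\rm cris}[1/p]$ by the image of $P_1^j[1/p]$. That image has slopes $\ge1$, because $\varphi=p\varphi_1$ on $P_1^j$. The quotient has slopes $<1$, because $V=p\varphi^{-1}$ preserves the lattice given by $A_0$ and has no nonzero fixed vector. So $A_0[1/p]$ is exactly the part of $H^j_{\rm cris}[1/p]$ with slopes $<1$.

The difference $\operatorname{length}(A_0/VA_0)-\operatorname{length}\ker(V|_{A_0})$ is unchanged on dividing $A_0$ by its torsion. It therefore equals the valuation of $\det V$, which is $m^{0j}$. Since $V$ is injective on $\bar A$, it follows that
$$\operatorname{length}(A/VA)=m^{0j}+v_j+T^{0j}.$$
Finally, (2) with $m=1$ gives $h^{0j}=\operatorname{length}(A/VA)+v_{j+1}$. ∎

**Proof of Theorem B.** By Theorem A, $\dim U_3=T^{02}$.

(1) Sequence (1) shows that $L^2[p]$ is a quotient of the finite group $H^1_{\rm fppf}(X,\mu_p)=\mathrm{Pic}(X)[p]$. A nonzero connected unipotent group contains $\mathbb G_a$, so $U_2=0$ and $T^{01}=0$. We have $v_1=0$ because $H^0(X,W\mathcal O)\to H^0(X,\mathcal O)$ is surjective, and $v_3=0$ because $X$ is a surface. Proposition 5.1 now gives
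$$h^{01}=m^{01}+v_2,\qquad h^{02}=m^{02}+T^{02}+v_2.$$
Subtracting gives the formula.

(2) We use the universal coefficient sequence $0\to H^m_{\rm cris}/p\to H^m_{\rm dR}(X/k)\to H^{m+1}_{\rm cris}[p]\to0$. Together with the Hodge–de Rham spectral sequence, it gives
$$b_2\le\dim_k H^2_{\rm cris}/p\le\dim_k H^2_{\rm dR}(X/k)\le h^{02}+h^{11}+h^{20}.$$
By hypothesis these are equalities. So $H^2_{\rm cris}$ and $H^3_{\rm cris}$ are torsion-free, and every differential entering or leaving total degree $2$ vanishes.

For $j=1,2$, both maps in $H^j_{\rm cris}\to H^j_{\rm dR}(X/k)\to H^j(X,\mathcal O)$ are then surjective. The composite factors through $H^j(X,W\mathcal O)$, so $v_2=v_3=0$ by sequence (2). Proposition 5.1 gives $T^{02}=h^{02}-m^{02}$. ∎

## Bibliography

[Cr] R. Crew, *On torsion in the slope spectral sequence*, Compositio Math. 56 (1985), 79–86.

[Ek] T. Ekedahl, *Diagonal complexes and $F$-gauge structures*, Travaux en Cours, Hermann, 1986.

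[Gra] L. Grammatica, *Some applications of the Nygaard filtration and quasisyntomic descent in positive characteristic*, arXiv:2507.08568.

[Gro] A. Grothendieck, *Le groupe de Brauer III*, in: Dix exposés sur la cohomologie des schémas, North-Holland, 1968.

[GSY] L. Grammatica, A. N. Skorobogatov and Y. Yang, *Brauer groups of abelian varieties over fields of finite characteristic*, arXiv:2511.08840.

[Il] L. Illusie, *Complexe de de Rham–Witt et cohomologie cristalline*, Ann. Sci. École Norm. Sup. (4) 12 (1979), 501–661.

[IR] L. Illusie and M. Raynaud, *Les suites spectrales associées au complexe de de Rham–Witt*, Publ. Math. IHÉS 57 (1983), 73–212.

[Mi] J. S. Milne, *Values of zeta functions of varieties over finite fields*, Amer. J. Math. 108 (1986), 297–360.

[Ny1] N. O. Nygaard, *Closedness of regular 1-forms on algebraic surfaces*, Ann. Sci. École Norm. Sup. (4) 12 (1979), 33–45.

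[Ny2] N. O. Nygaard, *Higher de Rham–Witt complexes of supersingular K3 surfaces*, Compositio Math. 42 (1981), 245–271.

[Pe] A. Petrov, appendix to A. N. Skorobogatov, *Boundedness of the $p$-primary torsion of the Brauer group of products of varieties*, arXiv:2404.19150.

[Se] J.-P. Serre, *Groupes proalgébriques*, Publ. Math. IHÉS 7 (1960), 5–67.

[Ya] Y. Yang, *$p$-Primary torsion of the Brauer group in characteristic $p$*, PhD thesis, Imperial College London, 2025, arXiv:2410.09969.

[Zh] Y. Zhang, *Higher dimensional dominoes in de Rham–Witt cohomology*, arXiv:2607.26323.
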